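\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\M{{\mathcal M}}

\begin{document}

\title[Products of generalized Stieltjes transforms]
{On products of generalized Stieltjes transforms and harmonic means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gomilko and Tomilov describing the measure which represents a product of two generalized Stieltjes transforms. The proof pushes a finite product measure forward by a weighted harmonic mean. The product formula then says that total mass is preserved, and the norm inequality says that total variation does not increase. The same identity yields the finer norm estimates of these authors, along with a formula for the best constant. We also include short proofs of two of their representability theorems.
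\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this note is the multiplication of generalized Stieltjes transforms. For $\lambda\ge0$, let $\M_\lambda$ be the space of complex Radon measures $\mu$ on $\R_+=[0,\infty)$ with
\[
\|\mu\|_\lambda:=\int_{\R_+}\frac{|\mu|(dt)}{(1+t)^\lambda}<\infty .
\]
If $\lambda>0$, then $\mu\in\M_\lambda$ has the generalized Stieltjes transform
\[
S_\lambda[\mu](z):=\int_{\R_+}\frac{\mu(dt)}{(z+t)^\lambda},
\qquad z\in\C\setminus(-\infty,0],
\]
a holomorphic function of $z$. The functions $a+S_\lambda[\mu]$ with $a\ge0$ and $\mu\ge0$ form the class $\mathcal S_\lambda$ of generalized Stieltjes functions of order $\lambda$.

The inclusion $\mathcal S_{\alpha_1}\mathcal S_{\alpha_2}\subset\mathcal S_{\alpha_1+\alpha_2}$ is due to Hirschman and Widder \cite[Chapter VII.7.4]{HW}. For arbitrary complex $\mu_j\in\M_{\alpha_j}$, Gomilko and Tomilov \cite[Theorem 3.1]{GT} computed the unique measure $\mu$ such that
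\[
S_{\alpha_1}[\mu_1]\,S_{\alpha_2}[\mu_2]=S_{\alpha_1+\alpha_2}[\mu],
\]
and showed that $\|\mu\|_{\alpha_1+\alpha_2}\le\|\mu_1\|_{\alpha_1}\|\mu_2\|_{\alpha_2}$. They call $\mu$ the \emph{Stieltjes convolution} of $\mu_1$ and $\mu_2$.

Their proof takes the case of two point masses from a table of integrals. That case is equivalent to the Euler-type integral
\begin{equation}\label{feyn}
\frac{B(\alpha_1,\alpha_2)}{a^{\alpha_1}b^{\alpha_2}}
=\int_0^1\frac{\rho^{\alpha_1-1}(1-\rho)^{\alpha_2-1}\,d\rho}
{(\rho a+(1-\rho)b)^{\alpha_1+\alpha_2}},\qquad a,b>0,
\end{equation}
also known as Feynman's parametrization. The product is then split into three integrals, which are rearranged first for positive and then for complex measures. Uniqueness is drawn from an inversion theorem, or from the theory of Laplace transforms.

A parallel line of work, for probability measures, describes $\mu$ as the law of an arithmetic mean with beta distributed weights. See Van Assche \cite{VA} for $\alpha_1=\alpha_2=1$, Soltani and Roozegar \cite{SR} for integer orders, and Klebanov and Roozegar \cite{KR} for equal orders. The link with gamma variables is explained in \cite[Section 3.3]{Pitman}. On this route one proves a form of \eqref{feyn} in order to find the transform of the mean, and then computes the density of the mean.

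We use a \emph{harmonic} mean instead, and let it depend on $z$. For $z>0$, the number $S_{\alpha_1}[\mu_1](z)S_{\alpha_2}[\mu_2](z)$ is by definition the mass of a finite product measure. We show that the harmonic mean carries this measure to $(z+\tau)^{-\alpha_1-\alpha_2}\mu(d\tau)$. This one statement contains the convergence of the integrals defining $\mu$, the product formula and the norm inequality. No integral has to be evaluated or quoted, and complex measures are treated directly. Uniqueness follows from the Weierstrass approximation theorem. The whole argument is in Section \ref{main}.

The same statement replaces most of \cite[Section 4]{GT}. There, the estimates of $\mu$ in stronger norms rest on a family of H\"older inequalities, Stirling's formula and several passages to the limit, with separate arguments for the boundary exponents. In Section \ref{norms} we get the same constants by bounding one factor of an integrand by its supremum, and read off the logarithmic boundary case from the same integral. Section \ref{repr} is a supplement on the representability results of \cite[Section 6]{GT}.

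Several ingredients have earlier sources. The finite measures $(z+t)^{-\lambda}\mu(dt)$, and their moments in the variable $z/(z+t)$, are the main tool of Sokal \cite{Sokal}, and our uniqueness argument is the one used there. The fractional linear substitution implicit in \eqref{weights} below is a classical way of proving \eqref{feyn}. Convex combinations in the unit disc were used for products of Cauchy transforms in \cite{BHMW}, and their half-plane version \cite[Lemma 7.5]{GT} involves what is in effect our mean with $z=i$, although it takes \eqref{feyn} as an input. What we have not seen elsewhere is the identity of measures \eqref{key}, in which the mean is based at the very point where the transforms are evaluated.

\section{Notation and conventions}

Powers are taken on the principal branch, $\delta_t$ is the unit mass at $t$, and $\chi_E$ is the indicator of $E$. Note that $\mu\in\M_\lambda$ precisely when $(z+t)^{-\lambda}\mu(dt)$ is a finite complex Borel measure for one, and then every, $z>0$.

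If $P$ is a finite complex measure and $T$ is a measurable map, then $T_*P$ denotes the image measure $E\mapsto P(T^{-1}E)$. It has the same total mass as $P$, and $|T_*P|\le T_*|P|$.

On $(0,1)$ we use the measure
\[
m(dr):=\frac{dr}{r(1-r)}=d\log\frac{r}{1-r},
\]
so that the beta function is $B(p,q)=\int_0^1r^p(1-r)^q\,m(dr)$. We fix $\alpha_1,\alpha_2>0$ and put
\[
\alpha:=\alpha_1+\alpha_2,\qquad B:=B(\alpha_1,\alpha_2),\qquad
\sigma(dr):=B^{-1}r^{\alpha_1}(1-r)^{\alpha_2}\,m(dr).
\]
Thus $\sigma$ is a probability measure. Its image under the affine map $\rho\mapsto\rho s+(1-\rho)t$ is $\delta_t$ if $s=t$, and $k(s,t,\tau)\,d\tau$ if $s\ne t$. Here
\[
k(s,t,\tau):=\frac{|t-\tau|^{\alpha_1-1}|\tau-s|^{\alpha_2-1}}{B\,|t-s|^{\alpha-1}}
\]
for $\tau$ strictly between $s$ and $t$, and $k(s,t,\tau):=0$ in all other cases.

\section{The measure in the Hirschman--Widder formula}\label{main}

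The following statement is \cite[Theorem 3.1]{GT}. In that paper, the parts of the integral in \eqref{mu} over $s<\tau<t$ and over $t<\tau<s$ are written separately.

\begin{theorem}\label{product}
Let $\mu_j\in\M_{\alpha_j}$, $j=1,2$, and set
\begin{equation}\label{mu}
\begin{split}
u(\tau)&:=\iint_{\R_+^2}k(s,t,\tau)\,\mu_1(ds)\,\mu_2(dt),\\
\mu(d\tau)&:=u(\tau)\,d\tau+\mu_1(\{\tau\})\,\mu_2(d\tau).
\end{split}
\end{equation}
Then the integral converges absolutely for almost every $\tau\ge0$, and $\mu$ is the unique element of $\M_\alpha$ satisfying
\begin{equation}\label{prod}
S_{\alpha_1}[\mu_1](z)\,S_{\alpha_2}[\mu_2](z)=S_\alpha[\mu](z),
\qquad z\in\C\setminus(-\infty,0].
\end{equation}
Furthermore,
\begin{equation}\label{ineq}
\|\mu\|_\alpha\le\|\mu_1\|_{\alpha_1}\|\mu_2\|_{\alpha_2},
\end{equation}
and equality holds if $\mu_1$ and $\mu_2$ are positive.
\end{theorem}

\begin{proof}
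Fix $z>0$. On $\R_+\times\R_+\times(0,1)$ consider the finite measure
\[
P_z:=\frac{\mu_1(ds)}{(z+s)^{\alpha_1}}\times
\frac{\mu_2(dt)}{(z+t)^{\alpha_2}}\times\sigma(dr),
\]
and define $\tau=T_z(s,t,r)\in\R_+$ by
\begin{equation}\label{mean}
\frac1{z+\tau}=\frac r{z+s}+\frac{1-r}{z+t}.
\end{equation}
We claim that
\begin{equation}\label{key}
(T_z)_*P_z=\frac{\mu(d\tau)}{(z+\tau)^\alpha}.
\end{equation}

Fix $s$ and $t$. By \eqref{mean}, there is $\rho\in(0,1)$ with
\begin{equation}\label{weights}
\frac{r}{z+s}=\frac{\rho}{z+\tau},\qquad
\frac{1-r}{z+t}=\frac{1-\rho}{z+\tau}.
\end{equation}
Clearing denominators and adding, we get $\tau=\rho s+(1-\rho)t$. Dividing, we see that $\rho/(1-\rho)$ is a constant multiple of $r/(1-r)$, so $r\mapsto\rho$ is a bijection of $(0,1)$ which preserves $m$. Raising the two equalities to the powers $\alpha_1$ and $\alpha_2$ and multiplying, we therefore obtain
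\[
\frac{\sigma(dr)}{(z+s)^{\alpha_1}(z+t)^{\alpha_2}}
=\frac{\sigma(d\rho)}{(z+\tau)^\alpha}.
\]
Hence, for every Borel set $E\subset\R_+$,
\[
P_z(T_z^{-1}E)=\iint_{\R_+^2}
\left(\int_E\frac{k(s,t,\tau)\,d\tau}{(z+\tau)^\alpha}
+\frac{\chi_{\{t\}}(s)\chi_E(t)}{(z+t)^\alpha}\right)\mu_1(ds)\,\mu_2(dt).
\]
The integrals converge absolutely, since replacing $\mu_j$ by $|\mu_j|$ turns the left-hand side into $|P_z|(T_z^{-1}E)<\infty$. So Fubini's theorem shows that $u$ is defined almost everywhere, that $\mu\in\M_\alpha$, and that \eqref{key} holds.

Comparing total masses in \eqref{key} gives \eqref{prod} for $z>0$, and thus for all $z$ by analyticity. Comparing total variations at $z=1$ gives \eqref{ineq}, with equality for positive measures.

Finally, let $\nu\in\M_\alpha$ and $S_\alpha[\nu]=0$. Differentiating at $z=1$, we find that the finite measure $(1+t)^{-\alpha}\nu(dt)$ annihilates $(1+t)^{-n}$ for all $n\ge1$. By the Weierstrass theorem these functions span a dense subspace of $C_0(\R_+)$. Thus $\nu=0$, which proves uniqueness.
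\end{proof}

\begin{remark}\label{constants}
Unlike the arithmetic mean, \eqref{mean} remains finite when one of $s,t$ is infinite. So additive constants can be treated as atoms at infinity, a convention used in \cite{KP}. Let $a_1,a_2\in\C$, and add $a_1\delta_\infty$ and $a_2\delta_\infty$ to the first two factors of $P_z$. For $s<t=\infty$ we have $r=(z+s)/(z+\tau)$, and $(z+s)^{-\alpha_1}\sigma(dr)$ is carried to $B^{-1}(\tau-s)^{\alpha_2-1}(z+\tau)^{-\alpha}\,d\tau$ on $(s,\infty)$. The case $t<s=\infty$ is symmetric. Comparison of masses now gives the formula of \cite[Remark 4.11]{GT},
\[
(a_1+S_{\alpha_1}[\mu_1])(a_2+S_{\alpha_2}[\mu_2])
=a_1a_2+S_\alpha[\mu+v\,d\tau],
\]
where
\[
Bv(\tau)=a_2\int_{[0,\tau)}(\tau-s)^{\alpha_2-1}\mu_1(ds)
+a_1\int_{[0,\tau)}(\tau-t)^{\alpha_1-1}\mu_2(dt).
\]
In particular, the measure representing such a product has no singular continuous part.
\end{remark}

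\section{Norm estimates for the Stieltjes convolution}\label{norms}

Let $\mu_1,\mu_2$ and $\mu$ be as in Theorem \ref{product}. Let $0\le\beta_j\le\alpha_j$ and $\gamma_j:=\alpha_j-\beta_j$, $j=1,2$. For $c>0$ define
\begin{equation}\label{K}
K(c):=\frac1B\int_0^1r^{\beta_1}(1-r)^{\beta_2}\,
\rho^{\gamma_1}(1-\rho)^{\gamma_2}\,m(dr),
\qquad \frac r{1-r}=\frac{c\rho}{1-\rho},
\end{equation}
where the second equality determines $\rho$ as a function of $r$.

Take $z=1$. By \eqref{key} we have $\|\mu\|_{\beta_1+\beta_2}\le\int(1+T_1)^{\gamma_1+\gamma_2}\,d|P_1|$, and by \eqref{weights},
\[
(1+\tau)^{\gamma_1+\gamma_2}\,r^{\gamma_1}(1-r)^{\gamma_2}
=(1+s)^{\gamma_1}(1+t)^{\gamma_2}\,\rho^{\gamma_1}(1-\rho)^{\gamma_2}.
\]
Consequently,
\begin{equation}\label{master}
\|\mu\|_{\beta_1+\beta_2}\le\iint_{\R_+^2}K\Bigl(\frac{1+s}{1+t}\Bigr)
\frac{|\mu_1|(ds)}{(1+s)^{\beta_1}}\,\frac{|\mu_2|(dt)}{(1+t)^{\beta_2}},
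\end{equation}
with equality if $\mu_1,\mu_2\ge0$. Here both sides may be infinite. It remains to estimate $K$.

\subsection{Submultiplicative bounds}
For $p,q\ge0$ put
\[
M(p,q):=\sup_{0<r<1}r^p(1-r)^q=\frac{p^pq^q}{(p+q)^{p+q}},\qquad 0^0:=1,
\]
and note that $B(p,q)=\infty$ if $pq=0$.

\begin{theorem}\label{best}
Assume that $(\beta_1,\beta_2)$ is neither $(\alpha_1,0)$ nor $(0,\alpha_2)$. Then the least constant $A$ such that
\[
\|\mu\|_{\beta_1+\beta_2}\le A\,\|\mu_1\|_{\beta_1}\|\mu_2\|_{\beta_2}
\qquad\text{for all }\mu_j\in\M_{\beta_j},\ j=1,2,
\]
is $A=\sup_{c>0}K(c)$, and
\begin{equation}\label{A}
A\le\frac1B\min\bigl\{M(\beta_1,\beta_2)B(\gamma_1,\gamma_2),\,
M(\gamma_1,\gamma_2)B(\beta_1,\beta_2)\bigr\}<\infty.
\end{equation}
If $\beta_1/\alpha_1=\beta_2/\alpha_2$, then $A=1$.
\end{theorem}

\begin{proof}
The formula for $A$ follows from \eqref{master}, which is an equality for $\mu_1=\delta_s$ and $\mu_2=\delta_t$. To get \eqref{A}, replace either $r^{\beta_1}(1-r)^{\beta_2}$ or $\rho^{\gamma_1}(1-\rho)^{\gamma_2}$ in \eqref{K} by its supremum, and recall that $m(dr)=m(d\rho)$. The assumption ensures that $\beta_1\beta_2>0$ or $\gamma_1\gamma_2>0$, so the minimum is finite.

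Let $\beta_j=\theta\alpha_j$, $j=1,2$, and $h(r):=r^{\alpha_1}(1-r)^{\alpha_2}$. Then the integrand in \eqref{K} is $h(r)^\theta h(\rho)^{1-\theta}\le\theta h(r)+(1-\theta)h(\rho)$, whence $K(c)\le1=K(1)$.
\end{proof}

The bound \eqref{A} contains \cite[(4.1), Theorem 4.3 and Corollary 4.4]{GT}, with the same constants. For $\alpha_1=\alpha_2=1$, the last assertion is stated without a detailed proof after \cite[Example 4.6]{GT}.

\subsection{The two exceptional pairs of exponents}
By symmetry it is enough to consider $(\beta_1,\beta_2)=(\alpha_1,0)$. Put
\[
L(\mu_1):=\int_{\R_+}\Bigl(\frac1{\alpha_1}+\frac1{\alpha_2}+\log(1+s)\Bigr)
\frac{|\mu_1|(ds)}{(1+s)^{\alpha_1}}.
\]
The next result is a version of \cite[Theorems 4.7(ii) and 4.9]{GT} with explicit constants. We use the convention $0\cdot\infty=0$.

\begin{theorem}
One has $B\|\mu\|_{\alpha_1}\le L(\mu_1)\|\mu_2\|_0$. If $\mu_1,\mu_2\ge0$, then also $B\|\mu\|_{\alpha_1}\ge2^{-\alpha}L(\mu_1)\|\mu_2\|_{\alpha_2}$.
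\end{theorem}

\begin{proof}
In the variable $x=\rho/(1-\rho)$,
\[
BK(c)=\int_0^\infty\Bigl(\frac{cx}{1+cx}\Bigr)^{\alpha_1}
\frac1{(1+x)^{\alpha_2}}\,\frac{dx}x.
\]
Since $K$ increases, and in view of the substitution $x\mapsto(1+t)x$,
\[
\frac{K(1+s)}{(1+t)^{\alpha_2}}\le K\Bigl(\frac{1+s}{1+t}\Bigr)\le K(1+s).
\]
The function integrated against $dx/x$ lies between $2^{-\alpha}g(x)$ and $g(x)$, where $g(x):=\min(1,cx)^{\alpha_1}\min(1,1/x)^{\alpha_2}$. For $c\ge1$ we have
\[
\int_0^\infty g(x)\,\frac{dx}x=\frac1{\alpha_1}+\log c+\frac1{\alpha_2}.
\]
Take $c=1+s$ and apply \eqref{master}.
\end{proof}

\section{Representability as a generalized Stieltjes transform}\label{repr}

In \cite[Theorems 6.3 and 6.7]{GT} the product formula is combined with the theory of Thorin--Bernstein functions and with Krein--Milman approximations to give two conditions for membership in $\mathcal S_\lambda$. We show that both can be checked by differentiation.

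We rely on Sokal's criterion \cite[Theorem 2]{Sokal}: for $\lambda>0$, a real function $f$ on $(0,\infty)$ lies in $\mathcal S_\lambda$ if and only if it is smooth and, with $D=d/dx$,
\[
f_{n,l}(x):=(-1)^nx^{1-n-\lambda}D^l\bigl(x^{n+l+\lambda-1}D^nf(x)\bigr)\ge0
\]
for all $x>0$ and all integers $n,l\ge0$. Here $f_{n,l}=\prod_{j=0}^{l-1}(\lambda+n+j+xD)\,(-D)^nf$, since the two differential operators agree on powers of $x$. It follows that
\[
(-\partial_w)^l(-\partial_z)^n\bigl[w^{-\lambda}f(z/w)\bigr]
=w^{-\lambda-n-l}f_{n,l}(z/w),\qquad z,w>0.
\]
A smooth function $F$ on $(0,\infty)^2$ is called completely monotone if all the functions $(-\partial_w)^l(-\partial_z)^nF$ are nonnegative. So the criterion can be restated as
\begin{equation}\label{cm}
f\in\mathcal S_\lambda\quad\Longleftrightarrow\quad
w^{-\lambda}f(z/w)\ \text{is completely monotone}.
\end{equation}
We can now use two arguments which are standard for completely monotone functions of one variable, cf.\ \cite[Chapter 3]{SSV}.

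\begin{theorem}
Let $\lambda>0$.
\begin{itemize}
\item[(i)] Let $f:(0,\infty)\to(0,\infty)$ be differentiable, with $-f'/f\in\mathcal S_1$ and $\kappa:=-\lim_{x\to\infty}xf'(x)/f(x)\in(0,\infty)$. Then $f^\lambda\in\mathcal S_{\kappa\lambda}$, and the corresponding measure has no singular continuous part.
\item[(ii)] If $f\in\mathcal S_\lambda$ and $0<\theta\le1$, then $x\mapsto f(x^\theta)$ lies in $\mathcal S_{\theta\lambda}$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By monotone convergence, $-f'/f=S_1[\nu]$ with $\nu\ge0$ of mass $\kappa$. The function $F(z,w):=w^{-\kappa\lambda}f(z/w)^\lambda$ is positive and smooth, and
\[
-\partial_zF=\lambda F\int_{\R_+}\frac{\nu(dt)}{z+wt},\qquad
-\partial_wF=\lambda F\int_{\R_+}\frac{t\,\nu(dt)}{z+wt}.
\]
Both integrals are completely monotone. By the Leibniz rule and induction on the order of the derivative, so is $F$, and \eqref{cm} applies. As in \cite{GT}, the last claim follows by writing $f^\lambda=f^{\lambda/2}f^{\lambda/2}$, see Remark \ref{constants}.

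(ii) Consider finite sums of functions $z^{-a}w^{-b}G(z^\theta,w^\theta)$, where $a,b\ge0$ and $G$ is completely monotone. Such sums are nonnegative. Since $\theta\le1$, their set is invariant under $-\partial_z$ and $-\partial_w$, so they are completely monotone. Now take $a=b=0$ and $G(z,w)=w^{-\lambda}f(z/w)$, and use \eqref{cm} in both directions.
\end{proof}

\section{Final remarks}

\subsection{}
The proof of Theorem \ref{product} in \cite{GT} is already elementary. Moreover, every proof must yield \eqref{feyn}, since that is the case of two point masses. The simplification here is that a single change of weights proves the general theorem directly, in no more steps than it takes to prove this special case and integrate it. It also gives the stronger statement \eqref{key}, from which Remark \ref{constants} and Section \ref{norms} follow at little further cost.

\subsection{}
The argument needs $z+s$ and $z+t$ to be positive. For non-real $z$ the mean \eqref{mean} leaves the real axis, and we make no claim about the results of \cite[Section 7]{GT} on generalized Cauchy transforms of measures on the whole line.

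\end{document}
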